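\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=magenta,urlcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\set}[1]{\{ #1 \}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\SRT}{\mathsf{SRT}}
\newcommand{\COH}{\mathsf{COH}}
\newcommand{\GST}{\mathsf{GST}}
\newcommand{\SGST}{\mathsf{SGST}}
\newcommand{\SubP}{\text{-}\mathsf{Subset}}
\newcommand{\Inf}{\mathrm{Inf}}
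\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Tred}{\leq_{\text{\upshape T}}}
\newcommand{\Tabove}{\geq_{\text{\upshape T}}}

\begin{document}

\title{The Ginsburg--Sands theorem and the cohesive principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benham, DeLapo, Dzhafarov, Solomon, and Villano decomposed the Ginsburg--Sands theorem for $T_1$ spaces ($\GST_1$) into the $\Sigma^0_2$ subset principle and the cohesive principle ($\COH$). We show that the second part is redundant in every $\omega$-model, and indeed over $\RCA_0+\I\Sigma^0_3$. Thus, unlike Ramsey's theorem for pairs, $\GST_1$ is equivalent there to its own stable version. The proof yields a $\Sigma^0_2$ set such that every infinite subset of it or of its complement has jump of PA degree over $\emptyset'$. Both the complexity of the set and the bound on the jump are optimal. This answers a question of Monin and Patey, which was open for sets of arbitrary complexity, and shows that $\COH$ is omnisciently computably reducible to the pigeonhole principle. The main tool is an effective oscillation coloring. It also shows that the thin set, increasing polarized Ramsey, and Erd\H{o}s--Moser theorems each imply $\COH$ in $\omega$-models.
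\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 1979, Ginsburg and Sands \cite{GS} found five topologies on $\omega$ such that every infinite topological space contains a copy of one of them. Just two of the five are $T_1$, which gives the following special case.

\begin{theorem}[Ginsburg and Sands \cite{GS}]\label{thm:GS}
Every infinite $T_1$ space has an infinite subspace whose topology is discrete or cofinite.
\end{theorem}

The logical strength of this result was investigated by Benham, DeLapo, Dzhafarov, Solomon, and Villano \cite{BDDSV}, for countable second-countable (CSC) spaces in the sense of Dorais \cite{Dorais}. The purpose of this article is to sharpen their characterization of it. For background on computability theory and reverse mathematics, see \cite{Soare,Simpson,DM}. We write $X \gg Y$ if $X$ has PA degree over $Y$. The principles involved are the following.

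\begin{definition}
A CSC space is \emph{stable} if each of its points is isolated or has only cofinite basic neighborhoods. A set $C$ is \emph{cohesive} for a family $\vec R=\seq{R_i : i\in\omega}$ if, for each $i$, one of $C\cap R_i$ and $C\smallsetminus R_i$ is finite.
\begin{itemize}
\item $\GST_1$ is Theorem \ref{thm:GS} for CSC spaces, and $\SGST_1$ is the same theorem for stable CSC spaces.
\item $\COH$ asserts that each family of sets has an infinite cohesive set.
\item For $\Gamma=\Sigma^0_n$ or $\Delta^0_n$, the principle $\Gamma\SubP$ asserts that for each $A$ that is $\Gamma$-definable with parameters, some infinite set is contained in $A$ or in $\overline A$.
\end{itemize}
\end{definition}

\begin{theorem}[Benham et al.\ {\cite[Sections 6 and 7]{BDDSV}}]\label{thm:BDDSV}
Over $\RCA_0$,
\[
\SGST_1\leftrightarrow\Sigma^0_2\SubP \qquad\text{and}\qquad \GST_1\leftrightarrow \Sigma^0_2\SubP+\COH .
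\]
Moreover, $\ACA_0\to\GST_1\to\RT^2_2$, and neither implication reverses, even in $\omega$-models.
\end{theorem}

This parallels the decomposition of Ramsey's theorem for pairs, $\RT^2_2$, into its stable version $\SRT^2_2$ (equivalently, $\Delta^0_2\SubP$) and $\COH$, due to Cholak, Jockusch, and Slaman \cite{CJS}. In that decomposition $\COH$ cannot be dropped. Chong, Slaman, and Yang \cite{CSY} proved this with a nonstandard model, and Monin and Patey obtained an $\omega$-model from the following theorem.

\begin{theorem}[Monin and Patey \cite{MP}]\label{thm:MP}
If $Z'\not\gg\emptyset'$ and $A$ is $\Delta^0_2(Z)$, then $A$ or $\overline A$ has an infinite subset $G$ with $(Z\oplus G)'\not\gg\emptyset'$.
\end{theorem}

Benham et al.\ \cite[Question 8.6]{BDDSV} asked whether $\COH$ can be dropped from Theorem \ref{thm:BDDSV}. They noted that the answer would be negative if Theorem \ref{thm:MP} held for all sets $A$, a possibility left open in \cite{MP}. A closely related problem is whether $\COH$ is \emph{omnisciently computably reducible} to $\RT^1_2$. That is, does every family $\vec R$ admit a set $A$, of any complexity, such that each infinite subset of $A$ or $\overline A$ computes an infinite cohesive set when joined with $\vec R$? Dzhafarov and Patey \cite{DP} discuss this problem and give a partial negative answer.

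Le Hou\'erou, Levy Patey, and Mimouni \cite{LPM} have since answered several other questions from \cite{BDDSV}. They proved that the hierarchy of subset principles is strict, that $\GST_1$ is $\Pi^1_1$-conservative over $\RCA_0+\I\Sigma^0_2$, and that computable instances of $\GST_1$ have solutions whose jumps lie below any given $Q\gg\emptyset'$. In the last two respects $\GST_1$ behaves exactly like $\RT^2_2$. Our main result shows that with respect to cohesiveness it does not.

\begin{theorem}\label{thm:main}
For every family of sets $\vec R$ there is a $\Sigma^0_2(\vec R)$ set $A$ such that, whenever $G$ is an infinite subset of $A$ or of $\overline A$, the set $\vec R\oplus G$ computes an infinite $\vec R$-cohesive set.
\end{theorem}

In particular, $\COH$ is omnisciently computably reducible to $\RT^1_2$, and Theorem \ref{thm:MP} already fails for $\Sigma^0_2$ sets. Conversely, Theorem \ref{thm:MP} shows that $A$ cannot in general be made $\Delta^0_2$. Formalizing the proof gives the following improvement of Theorem \ref{thm:BDDSV}.

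\begin{theorem}\label{thm:equiv}
The following are equivalent over $\RCA_0+\I\Sigma^0_3$, and hence in every $\omega$-model of $\RCA_0$.
\begin{enumerate}
\item $\GST_1$.
\item $\SGST_1$.
\item $\Sigma^0_2\SubP$.
\end{enumerate}
\end{theorem}

\noindent The question in \cite{BDDSV} was posed over $\RCA_0$. We have not been able to remove $\I\Sigma^0_3$, so a separation by a model in which this scheme fails remains possible.

The proof is a direct construction, and it draws on two older ideas. One is the connection between cohesive sets and the Turing jump, due to Jockusch and Stephan \cite{JS}. The other is Todor\v{c}evi\'c's method of obtaining colorings that take many values by counting oscillations \cite{Tod}. In Section \ref{sec:background} we derive a splitting property and a merging property of oracles that compute no cohesive set. In Section \ref{sec:osc} we alternate the two to produce oscillations. We prove Theorem \ref{thm:main} in Section \ref{sec:coding}, and deduce Theorem \ref{thm:equiv} and other consequences in Section \ref{sec:consequences}.

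\section{Oracles that compute no cohesive set}\label{sec:background}

Fix a family $\vec R=\seq{R_i:i\in\omega}$ for the next three sections. We may assume that every singleton occurs in $\vec R$, since adding singletons does not change which sets are cohesive. We will study sets $Z$ such that
\begin{equation}\label{star}\tag{$*$}
Z\Tabove\vec R,\ \text{ and $Z$ computes no infinite $\vec R$-cohesive set.}
\end{equation}

\subsection{Splitting}

For $x\in\omega$, define $\rho(x)\in2^\omega$ by letting $\rho(x)(i)=1$ if and only if $x\in R_i$. Write $x\lhd y$ if $\rho(x)$ lexicographically precedes $\rho(y)$. Since $\rho$ is injective, $\lhd$ is an $\vec R$-computable strict linear order on $\omega$. For $\sigma\in 2^{<\omega}$, let $R_\sigma$ be the set of $x$ such that $\rho(x)$ extends $\sigma$. Fix an effective listing $\sigma_0,\sigma_1,\ldots$ of $2^{<\omega}$, and put
\[
E_n=\set{x\in R_{\sigma_n}: x>n},\qquad \Inf=\set{n: E_n\text{ is infinite}}.
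\]

\begin{lemma}\label{lem:basic}
Assume \eqref{star}.
\begin{enumerate}
\item For every infinite $Z$-c.e.\ set $B$ and every $K\geq1$, there are $K$ distinct strings $\tau$, all of the same length, such that $B\cap R_\tau$ is infinite.
\item $\Inf$ is not $\Sigma^0_2(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) by induction on $K$, beginning with the empty string. Suppose we have $K$ strings of length $L$, and let $\tau$ be one of them. The set $B\cap R_\tau$ has an infinite $Z$-computable subset, so it is not cohesive. Thus some $R_i$, necessarily with $i\geq L$, divides it into two infinite parts. Then $\tau$ has two suitable extensions of length $i+1$, and each of the other strings has at least one.

For (2) we use the argument of \cite{JS}. If $\Inf$ is $\Sigma^0_2(Z)$, then it is $\Delta^0_2(Z)$. Hence so is the leftmost $P\in2^\omega$ such that $R_{P\res n}$ is infinite for all $n$. Let $\seq{P_s:s\in\omega}$ be a $Z$-computable approximation to $P$. Define $c_0<c_1<\cdots$ by searching, at step $n$, for an $s\geq n$ and a $c_n\in R_{P_s\res n}$ above all the previous terms. Each search halts. For every $i$ we have $\rho(c_n)(i)=P(i)$ for almost all $n$. So $\set{c_n:n\in\omega}$ is cohesive, contrary to \eqref{star}.
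\end{proof}

Say that two functions $a,b:\omega\to\omega$ are \emph{separated on} $S\times T$ if either $a(s)\lhd b(t)$ for all $(s,t)\in S\times T$, or $b(t)\lhd a(s)$ for all $(s,t)\in S\times T$.

\begin{lemma}\label{lem:separate}
Assume \eqref{star}. Let $S$ and $T$ be infinite $Z$-computable sets, and let finitely many pairs of $Z$-computable functions be given, all tending to infinity. There are infinite $Z$-computable sets $S'\subseteq S$ and $T'\subseteq T$ such that each of the pairs is separated on $S'\times T'$.
\end{lemma}

\begin{proof}
By induction it suffices to treat one pair $a,b$. By Lemma \ref{lem:basic}(1), there are distinct strings $\sigma,\sigma'$ of equal length such that $a(S)$ has infinite intersection with both $R_\sigma$ and $R_{\sigma'}$. Choose $\tau$ of the same length such that $T'=\set{t\in T:b(t)\in R_\tau}$ is infinite. We may assume that $\sigma\neq\tau$. Let $S'=\set{s\in S:a(s)\in R_\sigma}$.
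\end{proof}

\subsection{Merging}

We next use the sets $E_n$ to define a sequence of coarser and coarser partitions of $\omega$ into finite intervals.

\begin{definition}
Let $\ell_n(x)$ be the largest element of $E_n\cap[0,x]$, or $0$ if there is none. For $y\in\omega\cup\set\infty$, let
\[
p^y_n(x)=\begin{cases}\ell_n(x)&\text{if } E_n\cap(x,y]\neq\emptyset,\\ x&\text{otherwise.}\end{cases}
\]
For $k\leq n$, let $\pi^y_{k,n}=p^y_{n-1}\circ\cdots\circ p^y_k$, which is the identity if $k=n$. Let $\pi^y_n=\pi^y_{0,n}$. We omit the superscript when $y=\infty$.
\end{definition}

If $E_n$ is infinite then $p_n=\ell_n$, and if $E_n$ is finite then $p_n(x)=x$ for all $x$ above $E_n$. In both cases $p_n$ is $\vec R$-computable (though not uniformly in $n$), nondecreasing, and unbounded. The same is therefore true of each $\pi_{k,n}$. We will also use the following immediate facts:
\begin{itemize}
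\item $\pi^y_{k,n}(x)\leq x$;
\item if $\pi^y_{k,n}$ is constant on a set, then so is $\pi^y_{k,n'}$ for every $n'\geq n$;
\item for fixed $n$ and $x$, we have $\pi^y_n(x)=\pi_n(x)$ for all sufficiently large $y$.
\end{itemize}
For each $n$, let $N_n\geq n$ be an upper bound for all the finite sets among $E_0,\ldots,E_{n-1}$.

The next lemma is in the spirit of Martin's characterization of the high degrees by domination \cite{Martin}.

\begin{lemma}\label{lem:merge}
Assume \eqref{star}. Fix $k$, and let $F_0,F_1,\ldots$ be a $Z$-computable sequence of nonempty finite sets, given by canonical indices, with $\min F_j\to\infty$. Then for every sufficiently large $n$, there are infinitely many $j$ such that $\pi_{k,n}$ is constant on $F_j$.
\end{lemma}

\begin{proof}
Passing to a subsequence, assume that $\max F_j<\min F_{j+1}$ for all $j$. It is enough to find one such $n$, so suppose there is none. We claim that for $n\geq k$,
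\[
n\in\Inf\quad\Longleftrightarrow\quad E_n\cap(\min F_j,\max F_{j+n}]\neq\emptyset\text{ for almost all }j.
\]
This makes $\Inf$ a $\Sigma^0_2(Z)$ set, contradicting Lemma \ref{lem:basic}(2).

The implication from right to left is clear. For the converse, let $n\in\Inf$, and suppose that $E_n$ misses $(e,e']$, where $e=\min F_j$ and $e'=\max F_{j+n}$. Every $p_i$ maps $[e,e']$ into $\set{p_i(e)}\cup[e,e']$. By induction, the image of $[e,e']$ under $\pi_{k,n}$ has at most $n-k$ points outside $[e,e']$. Also, $p_n=\ell_n$ is constant on $[e,e']$. Hence $\pi_{k,n+1}$ takes at most $n+1$ values on $[e,e']$. Being nondecreasing, it must be constant on one of the $n+1$ sets $F_j,\ldots,F_{j+n}$. By our supposition, this happens for only finitely many $j$.
\end{proof}

\section{Oscillation}\label{sec:osc}

\subsection{The coloring}

As we apply $p_k,p_{k+1},\ldots$ in turn to two numbers, their order under $\lhd$ may switch back and forth. We count the switches in one direction. For $k\leq n$, let $w_{k,n}(a,b)$ be the number of $j\in[k,n)$ such that
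\[
\pi_{k,j}(a)\lhd\pi_{k,j}(b)\quad\text{and}\quad\pi_{k,j+1}(b)\lhd\pi_{k,j+1}(a).
\]
For $k\leq n\leq n'$ we then have
\begin{equation}\label{eq:add}
w_{k,n'}(a,b)=w_{k,n}(a,b)+w_{n,n'}(\pi_{k,n}(a),\pi_{k,n}(b)).
\end{equation}
To get a uniformly computable version of this count, we guess that $E_k$ is infinite just when it has an element between the two current numbers.

\begin{definition}
If $a\geq b$ or $k\geq a$, let $\osc_k(a,b)=0$. Otherwise, put
\[
(a',b')=\begin{cases}(\ell_k(a),\ell_k(b))&\text{if }E_k\cap(a,b]\neq\emptyset,\\(a,b)&\text{otherwise,}\end{cases}
\]
and let
\[
\osc_k(a,b)=\begin{cases}\osc_{k+1}(a',b')+1&\text{if }a\lhd b\text{ and }b'\lhd a',\\ \osc_{k+1}(a',b')&\text{otherwise.}\end{cases}
\]
\end{definition}

\noindent The recursion terminates because $a'\leq a$. So $\osc_k(a,b)$ is an $\vec R$-computable function of $k$, $a$, and $b$.

\begin{lemma}\label{lem:cocycle}
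If $k\leq n$ and $N_n<\pi_{k,n}(a)<\pi_{k,n}(b)$, then
\[
\osc_k(a,b)=w_{k,n}(a,b)+\osc_n(\pi_{k,n}(a),\pi_{k,n}(b)).
\]
\end{lemma}

\begin{proof}
For $k\leq j\leq n$, write $a_j=\pi_{k,j}(a)$ and $b_j=\pi_{k,j}(b)$. Since $\pi_{j,n}$ is nondecreasing and bounded by the identity, we have $j\leq N_n<a_j<b_j$. It suffices to check that, for $j<n$, the recursion for $\osc_j$ passes from $(a_j,b_j)$ to $(a_{j+1},b_{j+1})$. If $E_j$ is finite, then it misses $(a_j,b_j]$, and $p_j$ fixes both $a_j$ and $b_j$. If $E_j$ is infinite, then $p_j=\ell_j$, and $E_j$ meets $(a_j,b_j]$ because $\ell_j(a_j)<\ell_j(b_j)$.
\end{proof}

The rest of this section is devoted to the following result.

\begin{theorem}\label{thm:osc}
Assume \eqref{star}. Let $X$ and $Y$ be infinite $Z$-c.e.\ sets, let $k,r\in\omega$, and let $M$ be a power of $2$. There is an $a\in X$ such that $\osc_k(a,b)\equiv r\pmod M$ for infinitely many $b\in Y$.
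\end{theorem}

\subsection{Proving Theorem \ref{thm:osc}}

The following notation keeps track of the counts that can be realized between two levels.

\begin{definition}\label{def:arrow}
Let $X,Y,X^*,Y^*$ be infinite $Z$-c.e.\ sets, let $k\leq n$, and let $C\subseteq\omega$ be finite. We write
\[
(X,Y,k)\xrightarrow{C}(X^*,Y^*,n)
\]
if for all $a^*\in X^*$, $b^*\in Y^*$, and $c\in C$, there are $a\in X$ and $b\in Y$ such that $\pi_{k,n}(a)=a^*$, $\pi_{k,n}(b)=b^*$, and $w_{k,n}(a,b)=c$.
\end{definition}

\noindent By \eqref{eq:add}, an arrow labeled $C$ followed by an arrow labeled $C'$ gives an arrow labeled $C+C'=\set{c+c':c\in C,\ c'\in C'}$.

\begin{lemma}\label{lem:double}
Assume \eqref{star}. For all infinite $Z$-c.e.\ sets $X,Y$ and all $k$, there are $X^*$, $Y^*$, $n$, and numbers $c,c'$ of opposite parity such that
\[
(X,Y,k)\xrightarrow{\set{c,c'}}(X^*,Y^*,n).
\]
\end{lemma}

\begin{proof}
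We describe an operation on triples $(X,Y,k)$, and then apply it twice.

Choose $Z$-computable increasing functions $x$ and $y$ with values in $X$ and $Y$, respectively. By Lemma \ref{lem:merge}, there are $n\geq k$ and an infinite $Z$-computable set $S$ such that $\pi_{k,n}(x(s))=\pi_{k,n}(y(s))$ for all $s\in S$. Call this common value $z(s)$. By Lemma \ref{lem:separate}, there are infinite $Z$-computable sets $S_0,S_1\subseteq S$ such that all the pairs
\[
(\pi_{k,j}\circ x,\ \pi_{k,j}\circ y)\quad\text{and}\quad(\pi_{k,j}\circ y,\ \pi_{k,j}\circ x),\qquad k\leq j\leq n,
\]
are separated on $S_0\times S_1$. Exchanging $S_0$ and $S_1$ if necessary, we have $z(s)\lhd z(t)$ for all $s\in S_0$ and $t\in S_1$. For such $s$ and $t$, the value of $w_{k,n}$ on each of
\[
(x(s),y(t)),\qquad (y(s),x(t)),\qquad (x(t),y(s)),\qquad (y(t),x(s))
\]
is independent of $s$ and $t$. The output of the operation is $(z(S_0),z(S_1),n)$.

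Let $(X_1,Y_1,n_1)$ be the output on $(X,Y,k)$. Every element of $X_1$ is $\lhd$-below every element of $Y_1$. The first and third of the four pairs above give numbers $u$ and $v$ with
\[
(X,Y,k)\xrightarrow{\set u}(X_1,Y_1,n_1)\qquad\text{and}\qquad(X,Y,k)\xrightarrow{\set v}(Y_1,X_1,n_1).
\]

Now let $(X_2,Y_2,n_2)$ be the output on $(X_1,Y_1,n_1)$, and let $x,y,z,S_0,S_1$ refer to this second application. Write $w$ for $w_{n_1,n_2}$. For $s\in S_0$ and $t\in S_1$, let $\alpha=w(x(s),y(t))$ and $\beta=w(y(s),x(t))$. We have $x(s)\lhd y(t)$ and $z(s)\lhd z(t)$. So the order of the pair $(x(s),y(t))$ switches equally often in the two directions, and $w(y(t),x(s))=\alpha$. On the other hand, $x(t)\lhd y(s)$ while $z(s)\lhd z(t)$. So the pair $(x(t),y(s))$ has one more switch in the counted direction than in the other, and $w(x(t),y(s))=\beta+1$. Thus
\begin{align*}
(X_1,Y_1,n_1)&\xrightarrow{\set\alpha}(X_2,Y_2,n_2), & (Y_1,X_1,n_1)&\xrightarrow{\set\beta}(X_2,Y_2,n_2),\\
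(X_1,Y_1,n_1)&\xrightarrow{\set{\beta+1}}(Y_2,X_2,n_2), & (Y_1,X_1,n_1)&\xrightarrow{\set\alpha}(Y_2,X_2,n_2).
\end{align*}
Composing arrows, we obtain
\begin{align*}
(X,Y,k)&\xrightarrow{\set{u+\alpha,\ v+\beta}}(X_2,Y_2,n_2),\\
(X,Y,k)&\xrightarrow{\set{u+\beta+1,\ v+\alpha}}(Y_2,X_2,n_2).
\end{align*}
The sum of the four numbers in these labels is odd. Hence one of the two labels consists of numbers of opposite parity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:osc}]
Suppose $c-c'$ is odd and $C$ is a nonempty proper subset of $\mathbb Z/M\mathbb Z$. Then $C+\set{c,c'}$ has more elements than $C$, since otherwise $C$ would be invariant under translation by $c-c'$, which generates $\mathbb Z/M\mathbb Z$. So, starting from $(X,Y,k)\xrightarrow{\set0}(X,Y,k)$ and applying Lemma \ref{lem:double} at most $M-1$ times, we obtain
\[
(X,Y,k)\xrightarrow{C}(X^*,Y^*,n),
\]
where $C$ meets every residue class modulo $M$.

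Fix $a^*\in X^*$ above $N_n$. For each $b^*\in Y^*$ above $a^*$, choose $c\in C$ with $c+\osc_n(a^*,b^*)\equiv r\pmod M$, and take $a\in X$ and $b\in Y$ as in Definition \ref{def:arrow}. By Lemma \ref{lem:cocycle}, $\osc_k(a,b)\equiv r\pmod M$. Here $b\geq b^*$, while $a$ lies in the finite set $\pi_{k,n}^{-1}(a^*)$. Therefore a single $a$ occurs with infinitely many $b$.
\end{proof}

\section{Coding $\COH$ into a $\Sigma^0_2$ set}\label{sec:coding}

In this section we prove Theorem \ref{thm:main}. We will define a $\Sigma^0_2(\vec R)$ set $A$, depending only on $\vec R$, for which the following two lemmas hold.

\begin{lemma}\label{lem:side0}
If $Z$ satisfies \eqref{star}, then $A$ has no infinite $Z$-computable subset.
\end{lemma}

\begin{lemma}\label{lem:side1}
If $Z$ satisfies \eqref{star}, then $\overline A$ has no infinite $Z$-computable subset.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
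If $G$ is an infinite subset of $A$ or of $\overline A$, then by the two lemmas $Z=\vec R\oplus G$ does not satisfy \eqref{star}. So it computes an infinite $\vec R$-cohesive set.
\end{proof}

\subsection{Construction of $A$}

There is one strategy for each $m$, and it contributes to $A$ only if $E_m$ is finite. Within each fiber of $\pi_m$, it selects numbers of at most one kind, the kind being dictated by an oscillation. It also keeps out of fibers that earlier strategies have used. These restrictions make $A$ thin enough for Lemma \ref{lem:side0}, while Theorem \ref{thm:osc} will give Lemma \ref{lem:side1}.

The kinds are given by labels. For $y\in\omega\cup\set\infty$, let
\[
\lambda^y_m(x)=\seq{\rho(\pi^y_j(x))\res m : j\leq m},
\]
and again omit the superscript when $y=\infty$. This \emph{label} consists of $m(m+1)$ bits, and we identify it with a number below $2^{m(m+1)}$. Put
\[
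q_m=4\cdot2^{m(m+1)},\qquad Q_m=\prod_{j<m}q_j,\qquad d_m(c)=\lfloor c/Q_m\rfloor\bmod q_m.
\]
Thus $d_m(c)$ is the $m$th digit of $c$ in a mixed radix system, and each $Q_m$ is a power of $2$. Call $d_m(c)$ \emph{idle} if it is at least $q_m/4$, so that it is not a label. Adding $eQ_m$ to $c$ adds $e$ to $d_m(c)$ modulo $q_m$, and leaves $d_j(c)$ unchanged for $j<m$.

For each $y\in\omega$ we define a finite procedure, called \emph{run $y$}. Strategy $m$ takes part in it if $E_m\cap[0,y]\neq\emptyset$, in which case $m<\ell_m(y)\leq y$. The strategies that take part act one at a time, in the lexicographic order of the pairs $(\ell_m(y),m)$. When its turn comes, strategy $m$ forms the set $A^y_m$ of all $x<\ell_m(y)$ such that:
\begin{enumerate}
\item[(a)] $\lambda^y_m(x)=d_m\big(\osc_m(\pi^y_m(x),\ell_m(y))\big)$;
\item[(b)] for every strategy $k$ that acted earlier and every $z\in A^y_k$,
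\[
\pi^y_{\min\set{k,m}}(z)\neq\pi^y_{\min\set{k,m}}(x).
\]
\end{enumerate}
If $m$ does not take part, let $A^y_m=\emptyset$. The finite sets $A^y_m$ are uniformly $\vec R$-computable.

\begin{lemma}\label{lem:limit}
If $m\notin\Inf$, then $A^y_m$ has the same value $A_m$ for all sufficiently large $y$.
\end{lemma}

\begin{proof}
This is clear if $E_m=\emptyset$. Otherwise let $t=\max E_m$. Consider those $y\geq t$ so large that, for each $j<t$, if $E_j$ has an element above $t$ then it has one in $(t,y]$. In run $y$, any strategy $k$ acting no later than $m$ has $k<t$ and $E_k\subseteq[0,t]$. Hence the list of these strategies and the numbers $\ell_k(y)$ are independent of $y$. So are the restrictions of the maps $p^y_j$ to $[0,t)$, for $j<t$. These data determine the run through the turn of $m$.
\end{proof}

Let $A=\bigcup_{m\notin\Inf}A_m$. This set is $\Sigma^0_2(\vec R)$, since
\begin{equation}\label{eq:A}
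x\in A\quad\Longleftrightarrow\quad(\exists m)(\exists s)(\forall y\geq s)[\,y\notin E_m\wedge x\in A^y_m\,].
\end{equation}
The following property of the runs is used in the proofs of both main lemmas.

\begin{lemma}\label{lem:exclusion}
Suppose that $x\in A^y_m$ and $x'\in A^y_{m'}$, that $m,m'\geq n$, and that $\pi^y_n(x)=\pi^y_n(x')$. Then $\rho(\pi^y_j(x))\res n=\rho(\pi^y_j(x'))\res n$ for all $j\leq n$.
\end{lemma}

\begin{proof}
We have $\pi^y_i(x)=\pi^y_i(x')$ for all $i\geq n$. So (b) implies that $m=m'$, and then (a) implies that $\lambda^y_m(x)=\lambda^y_m(x')$.
\end{proof}

\subsection{Proving Lemma \ref{lem:side0}}

\begin{proof}[Proof of Lemma \ref{lem:side0}]
Suppose $G\subseteq A$ is infinite and $Z$-computable. By \eqref{star}, there is an $i$ such that $G\cap R_i$ and $G\smallsetminus R_i$ are both infinite. By Lemma \ref{lem:merge}, there is an $n>i$ for which we can find $x\in G\cap R_i$ and $x'\in G\smallsetminus R_i$, both above $N_n$, with $\pi_n(x)=\pi_n(x')$. Say $x\in A_m$ and $x'\in A_{m'}$. Then $m,m'\geq n$, because $A_j\subseteq[0,N_n)$ for every $j<n$ outside $\Inf$. Applying Lemma \ref{lem:exclusion} with $j=0$ and $y$ sufficiently large, we get $\rho(x)\res n=\rho(x')\res n$. But $\rho(x)$ and $\rho(x')$ differ at $i<n$.
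\end{proof}

\subsection{Proving Lemma \ref{lem:side1}}

The plan is to find a strategy $m$ that misses an initial segment of $G$ in many runs, and then to show that in one of these runs it must select one of two elements of that segment. We use the oscillation to stop the strategies below some $n$ from interfering. By Lemma \ref{lem:exclusion}, the remaining strategies can block only one of the two elements.

\begin{proof}[Proof of Lemma \ref{lem:side1}]
Suppose $G\subseteq\overline A$ is infinite and $Z$-computable.

\medskip
\noindent\emph{Choosing the strategy.}
Consider the following $\Sigma^0_2(Z)$ property of $m$:
\[
(\exists s)(\forall y\geq s)[\,A^y_m\cap G\cap[0,s)\neq\emptyset\,].
\]
By Lemma \ref{lem:limit} it fails for every $m\notin\Inf$. Since $\Inf$ is not $\Sigma^0_2(Z)$, it must also fail for some $m\in\Inf$. Fix such an $m$. By searching, we obtain a $Z$-computable function $s\mapsto y(s)\geq s$ such that
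\begin{equation}\label{eq:miss}
A^{y(s)}_m\cap G\cap[0,s)=\emptyset\quad\text{for all }s.
\end{equation}

\medskip
\noindent\emph{Choosing elements of $G$.}
Let $K=Q_{m+1}+1$. Applying Lemma \ref{lem:basic}(1) to $\pi_m(G)$, choose distinct strings $\tau_0,\ldots,\tau_{K-1}$ of a common length $L$ such that each $\pi_m(G)\cap R_{\tau_i}$ is infinite. For $i<K$, let $x_i(u)$ be the least $x>u$ in $G$ with $\pi_m(x)\in R_{\tau_i}$. By Lemma \ref{lem:merge}, there are $n>\max\set{m,L}$ and an infinite $Z$-computable set $U$ such that
\[
\pi_n(x_0(u))=\cdots=\pi_n(x_{K-1}(u))\quad\text{for all }u\in U.
\]
After thinning $U$, we may also assume that for each $i$ the label $\lambda_m(x_i(u))$ has a constant value $\mu_i$ on $U$.

\medskip
\noindent\emph{Reducing to a single oscillation.}
Let $J=\Inf\cap[0,n)$, so that $m\in J$. For $k\in J$, the function $t_k(s)=\ell_k(y(s))$ is $Z$-computable and tends to infinity. Apply Lemma \ref{lem:merge}, starting at level $n$, to the sets $\set{\pi_{k,n}(t_k(s)):k\in J}$. This gives $n'\geq n$ and an infinite $Z$-computable set $S$ such that, for $s\in S$, the number
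\[
b(s)=\pi_{k,n'}(t_k(s))
\]
does not depend on $k\in J$. Likewise, for $u\in U$, the number $a(u)=\pi_{n'}(x_i(u))$ does not depend on $i$. Removing finitely many elements from $U$, assume that $a(u)>N_{n'}$ for all $u\in U$.

By Lemma \ref{lem:separate}, we may thin $U$ and $S$ so that $\pi_j\circ x_i$ and $\pi_{k,j}\circ t_k$ are separated on $U\times S$ whenever $i<K$, $k\in J$, and $k\leq j\leq n'$. Then $w_{k,n'}(\pi_k(x_i(u)),t_k(s))$ has a constant value $c_{i,k}$ on $U\times S$. By Lemma \ref{lem:cocycle},
\begin{equation}\label{eq:offset}
\osc_k(\pi_k(x_i(u)),t_k(s))=c_{i,k}+\osc_{n'}(a(u),b(s))
\end{equation}
for all $i<K$, all $k\in J$, and all $(u,s)\in U\times S$ with $a(u)<b(s)$.

\medskip
\noindent\emph{Choosing a residue.}
We claim that there are distinct $i_0,i_1<K$ and an $r<Q_n$ such that, for both $i=i_0$ and $i=i_1$,
\begin{equation}\label{eq:digits}
d_m(c_{i,m}+r)=\mu_i,\quad\text{and}\quad d_k(c_{i,k}+r)\text{ is idle for all }k\in J\smallsetminus\set m.
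\end{equation}
First fix any $i<K$. Choosing $e_k<q_k$ successively for $k=0,\ldots,m$, we can find $r_i=\sum_{k\leq m}e_kQ_k<Q_{m+1}$ that meets the conditions in \eqref{eq:digits} for this $i$ and all $k\leq m$. Indeed, $e_k$ can give the $k$th digit any desired value without disturbing the earlier ones. Since $K>Q_{m+1}$, there are $i_0\neq i_1$ with $r_{i_0}=r_{i_1}$. To this common value we add terms $e_kQ_k$ successively for $k=m+1,\ldots,n-1$. For $k\in J$, each of $i_0$ and $i_1$ rules out only a quarter of the choices of $e_k<q_k$, so some choice makes both digits idle. This proves the claim. Note that \eqref{eq:digits} depends only on $r$ modulo $Q_n$.

\medskip
\noindent\emph{Reaching a contradiction.}
Apply Theorem \ref{thm:osc} to the sets $a(U)$ and $b(S)$. We get a $u\in U$ such that
\[
\osc_{n'}(a(u),b(s))\equiv r\pmod{Q_n}
\]
for infinitely many $s\in S$. Put $x=x_{i_0}(u)$ and $x'=x_{i_1}(u)$. Take one such $s$ so large that, with $y=y(s)$:
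\begin{itemize}
\item $a(u)<b(s)$;
\item $x$ and $x'$ are smaller than both $s$ and $\ell_m(y)$;
\item $\pi^y_j$ agrees with $\pi_j$ at $x$ and at $x'$, for all $j\leq n$.
\end{itemize}
By \eqref{eq:offset} and \eqref{eq:digits}, both $x$ and $x'$ satisfy clause (a) for strategy $m$ in run $y$. By \eqref{eq:miss}, neither belongs to $A^y_m$. So clause (b) fails for both.

Let $k\neq m$ and $z\in A^y_k$ witness the failure for $x$. We claim that $k\geq n$. If $k<n$, then $\pi^y_k(z)=\pi^y_k(x)=\pi_k(x)$, and there are two cases. If $k\notin J$, then $E_k$ is finite, and we obtain the contradiction
\[
z<\ell_k(y)\leq N_{n'}<a(u)\leq\pi_k(x)=\pi^y_k(z)\leq z.
\]
If $k\in J$, then by \eqref{eq:offset} and \eqref{eq:digits} the digit $d_k(\osc_k(\pi^y_k(z),\ell_k(y)))$ is idle. So $z$ fails clause (a) for strategy $k$, which is again a contradiction. Hence $k\geq n>m$, and $\pi^y_m(z)=\pi^y_m(x)$.

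In the same way, there are $k'\geq n$ and $z'\in A^y_{k'}$ with $\pi^y_m(z')=\pi^y_m(x')$. It follows that
\[
\pi^y_n(z)=\pi_n(x)=\pi_n(x')=\pi^y_n(z').
\]
Lemma \ref{lem:exclusion}, applied to $z$ and $z'$ with $j=m$, now gives $\rho(\pi_m(x))\res n=\rho(\pi_m(x'))\res n$. But these two strings extend $\tau_{i_0}$ and $\tau_{i_1}$, which are distinct and have the same length. This contradiction completes the proof.
\end{proof}

\section{Consequences}\label{sec:consequences}

\subsection{$\GST_1$ and its stable version}

To deduce Theorem \ref{thm:equiv}, we check how much induction was used above.

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
By Theorem \ref{thm:BDDSV}, it suffices to derive $\COH$ in $\RCA_0+\I\Sigma^0_3+\Sigma^0_2\SubP$. Suppose $\vec R$ has no infinite cohesive set. Apply $\Sigma^0_2\SubP$ to the formula in \eqref{eq:A} to get a set $G$, and let $Z=\vec R\oplus G$. Then \eqref{star} holds. We verify that the proofs of Lemmas \ref{lem:side0} and \ref{lem:side1} can be carried out, with $Z$-computable and $Z$-c.e.\ sets represented by indices.

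Call a triple $\seq{n,D,N}$ \emph{correct} if $D=\Inf\cap[0,n)$, $N\geq n$, and $E_j\subseteq[0,N]$ for all $j<n$ outside $D$. This is a $\Pi^0_2$ condition: it says that $E_j$ is infinite for $j\in D$, and bounded by $N$ for the other $j<n$. By bounded $\Sigma^0_2$ comprehension and $\B\Sigma^0_2$, there is a correct triple for each $n$. From such a triple, the maps $\pi_{k,j}$ and $w_{k,j}$ for $k\leq j\leq n$ are uniformly $Z$-computable.

The scheme $\B\Sigma^0_2$ justifies our uses of the infinite pigeonhole principle, and our choices of a number large enough for finitely many requirements. The recursion defining $P$ in Lemma \ref{lem:basic}(2) needs only $\I\Sigma^0_2$. Once a correct triple is fixed, all the inductions are on $\Sigma^0_2$ or $\Pi^0_2$ formulas, except for the following three.
\begin{enumerate}
\item In Lemma \ref{lem:basic}(1), the hypothesis for $K$ is that there exist $K$ distinct strings $\tau$ of equal length such that each $B\cap R_\tau$ is infinite.
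\item In Lemma \ref{lem:separate}, which is only applied to uniformly $Z$-computable lists of functions, the hypothesis for $j$ is that there exist indices of infinite $Z$-computable sets $S'\subseteq S$ and $T'\subseteq T$ such that the first $j$ pairs are separated on $S'\times T'$.
\item In Theorem \ref{thm:osc}, the hypothesis for $j\leq M$ is that there exist a correct triple $\seq{n,D,N}$, indices of infinite $Z$-c.e.\ sets $X^*$ and $Y^*$, and a finite set $C$ meeting at least $j$ residue classes, such that $(X,Y,k)\xrightarrow{C}(X^*,Y^*,n)$.
\end{enumerate}
Each hypothesis asserts the existence of a number with a $\Pi^0_2$ property, so $\I\Sigma^0_3$ applies. Thus both lemmas hold, contradicting the choice of $G$.
\end{proof}

We can now say exactly which subset principles imply $\COH$.

\begin{corollary}
Over $\RCA_0+\I\Sigma^0_3$, the principle $\Sigma^0_n\SubP$ implies $\COH$ if and only if $n\geq2$, and $\Delta^0_n\SubP$ implies $\COH$ if and only if $n\geq3$. The same holds with $\RT^2_2$ or $\GST_1$ in place of $\COH$.
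\end{corollary}

\begin{proof}
For these values of $n$, the principles imply $\Sigma^0_2\SubP$, and hence $\GST_1$, $\RT^2_2$, and $\COH$. For smaller $n$, they hold in the $\omega$-model of $\SRT^2_2+\neg\COH$ from \cite{MP}.
\end{proof}

\subsection{Jumps of solutions}

Jockusch and Stephan \cite{JS} proved that a set $Z$ computes an infinite cohesive set for the family of primitive recursive sets if and only if $Z'\gg\emptyset'$. Applying Theorem \ref{thm:main} to this family gives the following.

\begin{corollary}\label{cor:PA}
There is a $\Sigma^0_2$ set $A$ such that $G'\gg\emptyset'$ for every infinite subset $G$ of $A$ or of $\overline A$.
\end{corollary}

This lower bound matches the upper bound in \cite{LPM}. Call an infinite discrete or cofinite subspace of a $T_1$ space a \emph{solution} to it.

\begin{corollary}
The following are equivalent for a set $Q$.
\begin{enumerate}
\item $Q\gg\emptyset'$.
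\item Every infinite computable $T_1$ CSC space has a solution $Y$ with $Y'\Tred Q$.
\item Every infinite computable stable $T_1$ CSC space has a solution $Y$ with $Y'\Tred Q$.
\end{enumerate}
\end{corollary}

\begin{proof}
That (1) implies (2) is \cite[Corollary 6.32]{LPM}, and (2) trivially implies (3). The proof of \cite[Proposition 6.8]{BDDSV} associates to each $\Sigma^0_2$ set $A$ a computable stable $T_1$ CSC space on $\omega$, each solution to which is contained in $A$ or in $\overline A$. Taking $A$ as in Corollary \ref{cor:PA} shows that (3) implies (1).
\end{proof}

\subsection{Other consequences of $\RT^2_2$}

Theorem \ref{thm:osc} also applies directly to three well-known weakenings of Ramsey's theorem for pairs.
\begin{itemize}
\item The \emph{thin set theorem} $\mathsf{TS}^2$ says that each $f:[\mathbb N]^2\to\mathbb N$ omits some value on the pairs from some infinite set.
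\item The \emph{increasing polarized theorem} $\mathsf{IPT}^2_2$ of Dzhafarov and Hirst \cite{DH} says that for each $f:[\mathbb N]^2\to2$ there are infinite sets $X,Y$ such that $f$ is constant on the pairs $a<b$ with $a\in X$ and $b\in Y$.
\item The \emph{Erd\H{o}s--Moser theorem} $\mathsf{EM}$ says that each infinite tournament has an infinite transitive subtournament. Whether it implies $\COH$ is asked in \cite{Patey}.
\end{itemize}

\begin{corollary}
Over $\RCA_0+\I\Sigma^0_3$, we have $\mathsf{TS}^2\to\COH$ and $\mathsf{IPT}^2_2\leftrightarrow\RT^2_2$. Every $\omega$-model of $\RCA_0+\mathsf{EM}$ satisfies $\COH$.
\end{corollary}

\begin{proof}
Given $\vec R$, for $a<b$ let $f(a,b)=\osc_0(a,b)\bmod2$, and let $g(a,b)$ be the exponent of $2$ in $\osc_0(a,b)+1$. Suppose $\vec R$ has no infinite cohesive set. By Theorem \ref{thm:osc}, formalized as above, $f$ has no solution as an instance of $\mathsf{IPT}^2_2$. By the same theorem with $r=2^j-1$ and $M=2^{j+1}$, the coloring $g$ takes each value $j$ on every infinite set. So each of $\mathsf{IPT}^2_2$ and $\mathsf{TS}^2$ implies $\COH$. If $X,Y$ is a solution to a stable instance of $\mathsf{IPT}^2_2$, then all elements of $X$ have the same limit color. Hence $\mathsf{IPT}^2_2$ also implies $\SRT^2_2$ (see \cite{DH}), and therefore $\RT^2_2$. The converse is trivial.

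For $\mathsf{EM}$, let $\vec R$ be the family of primitive recursive sets. Define a computable tournament by directing the edge between $a<b$ from $a$ to $b$ if $f(a,b)=0$, and from $b$ to $a$ otherwise. Let $G$ be an infinite transitive subtournament, and suppose that $G'\not\gg\emptyset'$. If some point of $G$ has infinite sets $X$ of predecessors and $Y$ of successors in $G$, then $f(a,b)=0$ for all $a<b$ with $a\in X$ and $b\in Y$, contrary to Theorem \ref{thm:osc}. Otherwise $f$ is stable on $G$. Theorem \ref{thm:MP} then yields an infinite $f$-homogeneous set $H$ with $(G\oplus H)'\not\gg\emptyset'$, again contrary to Theorem \ref{thm:osc}. So $G'\gg\emptyset'$. Such a set computes an infinite cohesive set for every computable family \cite{JS}, and the argument relativizes.
\end{proof}

\section{Summary and questions}\label{sec:questions}

Over $\RCA_0+\I\Sigma^0_3$, the principles $\GST_1$ and $\RT^2_2$ fit into the hierarchy of subset principles as follows:
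\[
\Delta^0_3\SubP\ \Longrightarrow\ \big(\Sigma^0_2\SubP\leftrightarrow\SGST_1\leftrightarrow\GST_1\big)\ \Longrightarrow\ \RT^2_2\ \Longrightarrow\ \Delta^0_2\SubP .
\]
The three double arrows are strict, even in $\omega$-models. For the first two see \cite[Sections 7 and 8]{BDDSV}, and for the third see \cite{MP}.

What remains of the question of Benham et al.\ concerns induction alone.

\begin{question}
Does $\Sigma^0_2\SubP$ imply $\COH$ over $\RCA_0$, or over $\RCA_0+\I\Sigma^0_2$?
\end{question}

\noindent By the conservation theorem of \cite{LPM}, the principle $\Sigma^0_2\SubP$ does not itself prove $\I\Sigma^0_3$. Our argument repeats the nonuniform choices of Lemma \ref{lem:double} a number of times that depends on the solution $G$, and this number can be nonstandard. Iterations of this kind sometimes do require induction. For example, Dorais, Hirst, and Shafer \cite{DHS} showed that the existence, for some $k$, of $k$-bounded diagonally noncomputable functions relative to every set does not imply $\WKL_0$ over $\RCA_0+\B\Sigma^0_2$, although it does in $\omega$-models.

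\end{document}
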